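\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{On the Approximability of Independent Sets\\ in Sparse Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of maximum independent set in $k$-uniform hypergraphs of maximum degree $d$, for every $k\ge3$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best ratio achievable in polynomial time is
\[ \Theta\big(d^{1/(k-1)}\big). \]
The implied constants are absolute, and they tend to $1$ as $k$ grows. So the na\"ive random deletion algorithm is optimal. This is in contrast with graphs, where semidefinite programming and Ramsey theory together beat the na\"ive algorithm by a factor of almost $\log^2d$.

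For $k\ge5$ we also show that the number of colors given by the Lov\'asz Local Lemma is the best achievable in polynomial time, up to a factor $1+O(\frac{\log k}{k})$, even on $2$-colorable hypergraphs. Both results come from a new degree reduction that avoids the logarithmic loss of random sparsification.
\end{abstract}

\section{Introduction}

A set of vertices in a hypergraph $H$ is \emph{independent} if it contains no edge, and $\alpha(H)$ is the largest size of such a set. If $H$ is $k$-uniform with $n$ vertices and maximum degree $d$, then a deletion argument of Spencer~\cite{Spe72} finds an independent set of size $(1-\frac1k)\,n/d^{1/(k-1)}$. This is a $\frac{k}{k-1}d^{1/(k-1)}$-approximation whose analysis uses nothing about the optimum except $\alpha(H)\le n$. How much better can one do?

For graphs and constant $d$, the answer is known up to $\mathrm{poly}(\log\log d)$ factors. Bansal, Gupta and Guruganesh~\cite{BGG}, building on~\cite{Ban15}, gave an $\widetilde O(d/\log^2d)$-approximation. Austrin, Khot and Safra~\cite{AKS11} had proved $\Omega(d/\log^2d)$ hardness under the Unique Games Conjecture, and Bhangale and Khot~\cite{BK19} later removed that assumption. The algorithm saves one logarithm by SDP rounding. It saves the other because a graph with a large relaxation value cannot look locally like a clique, and such graphs have independent sets well above the Tur\'an bound~\cite{AEKS81,Alon96}. (The sharp bound $\Omega_r(n\log d/d)$ for $K_r$-free graphs was obtained very recently in~\cite{OAI26}.)

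For hypergraphs it was natural to expect that this second saving survives. Hypergraphs without short cycles, and even linear hypergraphs, have independent sets of size $\Omega_k(n(\log d/d)^{1/(k-1)})$ when $k\ge3$~\cite{AKPSS82,DLR95}. The best hardness result we know of stops at the same point. Guruswami and Sinop~\cite{GS11} showed for $k\ge4$ that it is hard to find an independent set of size larger than $O_k(n(\log d/d)^{1/(k-1)})$ in a $2$-colorable hypergraph. They also observed that, under a combinatorial conjecture, the logarithm could not be removed.

On the other hand, Cooper and Mubayi~\cite{CM17} constructed clique-free hypergraphs in which Spencer's bound is tight up to a constant factor. So excluding cliques is not enough to gain the logarithm. This leaves open whether some stronger condition, one that an algorithm can enforce, is enough. We show that there is no such condition.

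\subsection{Our Results.}

Throughout, $k$ and $d$ are constants, and $d$ is sufficiently large in terms of $k$. We call a problem \emph{hard} if it is NP-hard under randomized reductions, so that a polynomial-time algorithm for it would imply $\mathrm{NP}\subseteq\mathrm{BPP}$.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that for every $k\ge3$, maximum independent set in $k$-uniform hypergraphs of maximum degree $d$ is hard to approximate within a factor $c_k\,d^{1/(k-1)}$, where
\[ c_k\ge c\qquad\text{and}\qquad c_k\ge 1-O\Big(\big(\tfrac{\log k}{k}\big)^{1/3}\Big). \]
\end{theorem}

Thus graphs are the only uniformity in which the na\"ive ratio can be improved by more than a constant factor. For large $k$ even its leading constant is asymptotically right. We do not determine the exact constant for any fixed $k$, and we prove nothing new for $k=2$.

Our second result concerns colorings with no monochromatic edge. By the Local Lemma of Erd\H{o}s and Lov\'asz~\cite{EL75}, every $k$-uniform hypergraph of maximum degree $d$ has such a coloring with $\lceil(ekd)^{1/(k-1)}\rceil$ colors, and one can be found efficiently~\cite{MT10}. A promise that two colors suffice turns out to be of almost no help.

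\begin{theorem}\label{th:col}
Let $k\ge5$ and $\gamma_k=(60k)^{20/(k-1)}=1+O(\frac{\log k}k)$. Given a $k$-uniform hypergraph $H$ with $n$ vertices and maximum degree at most $d$, it is hard to distinguish whether $H$ is $2$-colorable or
\[ \alpha(H)\le\gamma_k\,\frac{n}{d^{1/(k-1)}}. \]
In particular, it is hard to color a $2$-colorable $H$ with fewer than $d^{1/(k-1)}/\gamma_k$ colors.
\end{theorem}

We do not know whether the analogous statement holds for $k=3,4$.

Finally, consider a packing program $\max\{w\cdot x: Ax\le B\mathbf 1,\ x\in\{0,1\}^n\}$, where $B$ is a positive integer and $A$ is a $0/1$ matrix with at most $d$ ones in each column. Bansal, Korula, Nagarajan and Srinivasan~\cite{BKNS12} gave an $O(d^{1/B})$-approximation. The case $B=1$ is $d$-set packing, for which Lee, Svensson and Thiery~\cite{LST25} proved $\Omega(d)$ hardness. Theorem~\ref{th:main} settles all the other capacities.

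\begin{corollary}\label{cor:pack}
For every $B\ge2$, such packing programs are hard to approximate within a factor $c\,d^{1/B}$.
\end{corollary}

Let us describe the idea. The usual route to bounded-degree hardness~\cite{Tre01,AKS11,GS11} samples edges at random from a dense hard instance. To exclude independent sets of density $\beta$ one takes a union bound over about $(e/\beta)^{\beta n}$ sets, and this costs a factor $\log(1/\beta)$ in the degree.

The loss is harmless when $\beta$ is a constant. So we start from such an instance and blow up each vertex into a class of $s$ copies, which makes the degree $O(s^{k-1})$. If an independent set could use only one vertex from each class, its density would be $O(1/s)$, as we want. We cannot turn the classes into cliques, since the intended solution takes whole classes. Instead we arrange each class as the leaves of a binary tree. Every additional vertex taken from a class creates a \emph{branching node} in its tree. We then place another sparsified copy of the hard instance on each level of the forest, to keep the branching nodes of that level rare.

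These copies suffer the usual loss, but now we can afford it. A branching node accounts for two chosen vertices, so an edge of size $k$ can be built from fewer than $k$ nodes. This saves a polynomial factor, and the degrees contributed by successive levels decay geometrically.

The use of branching nodes is reminiscent of the Erd\H{o}s--Hajnal stepping-up construction~\cite{EHR65}. The dense instances that we start from, and the sampling step, come from earlier work. The forest construction is the new ingredient.

\section{Preliminaries}\label{s:prel}

\medskip\noindent{\bf Dense Systems.}
An \emph{$r$-uniform system} $(T,\pi,\nu)$ consists of a finite set $T$, a distribution $\pi$ on $T$, and a distribution $\nu$ on $T^r$ all of whose marginals equal $\pi$. Tuples in the support of $\nu$ are called \emph{forbidden}. A set $J\subseteq T$ is \emph{independent} if $J^r$ contains no forbidden tuple. In all the systems that we use, the values of $\pi$ are positive rationals with a common denominator that is polynomial in the size of the instance.

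\begin{definition}
Let $C\ge r\ge2$. An $r$-uniform system is \emph{$(C,\delta)$-dense} if every $g:T\to[0,1]$ with $\E_\pi g\ge\delta$ satisfies
\[ \E_{(t_1,\dots,t_r)\sim\nu}\ \prod_{a=1}^rg(t_a)\ \ge\ \Big(\frac{\E_\pi g}{2}\Big)^{C}. \]
\end{definition}

It will be important that a single system is dense at all scales above $\delta$, with an exponent $C$ that does not depend on $\delta$.

\medskip\noindent{\bf Hardness for Graphs.}
Let $\Gamma_\rho(\beta)$ be the probability that two standard Gaussians with correlation $\rho$ both lie below their $\beta$-quantile. The next theorem is the reduction of Austrin, Khot and Safra~\cite{AKS11}, applied to the unique games with completeness close to $1/2$ that Bhangale and Khot~\cite{BK19} derive from the $2$-to-$2$ Games Theorem~\cite{KMS18}.

\begin{theorem}[\cite{AKS11,BK19}]\label{th:aks}
For every rational $q\in(0,\frac12)$ and every $\e>0$, it is NP-hard to distinguish the following two cases for a $2$-uniform system.
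\begin{itemize}
\item[(Yes)] There is an independent set $J$ with $\pi(J)\ge q/2-\e$.
\item[(No)] Every $S\subseteq T$ has $\nu(S\times S)\ge\Gamma_{-q/(1-q)}(\pi(S))-\e$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:graph}
For every $\delta>0$, it is NP-hard to distinguish whether a $2$-uniform system has an independent set of measure at least $1/11$ or is $(8/3,\delta)$-dense.
\end{corollary}

\begin{proof}
Take $q=1/5$ and $\e$ small. Reverse hypercontractivity~\cite{MORSS06} gives $\Gamma_\rho(\beta)\ge\beta^{2/(1-|\rho|)}$. So in the No case, $\nu(S\times S)\ge\pi(S)^{8/3}-\e$ for all $S$.

Let $g:T\to[0,1]$ have mean $\beta\ge\delta$, and let $S_\theta=\{t:g(t)\ge\theta\}$. By H\"older's inequality,
\[ \beta=\int_0^1\pi(S_\theta)\,d\theta\le\Big(\int_0^1\theta\,\pi(S_\theta)^{8/3}d\theta\Big)^{3/8}\Big(\int_0^1\theta^{-3/5}d\theta\Big)^{5/8}. \]
The last integral equals $5/2$. Since $g(t_1)g(t_2)\ge\min(g(t_1),g(t_2))^2$, we get
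\[ \E_\nu[g(t_1)g(t_2)]\ge\int_0^12\theta\,\nu(S_\theta\times S_\theta)\,d\theta\ge2\,(2/5)^{5/3}\beta^{8/3}-\e\ge0.4\,\beta^{8/3}-\e. \]
This is at least $(\beta/2)^{8/3}$ once $\e\le0.2\,\delta^{8/3}$.
\end{proof}

\medskip\noindent{\bf Hardness for $2$-Colorable Hypergraphs.}
For colorings we need a system with perfect completeness. The following is a form of the analysis by Holmerin~\cite{Hol02} of H{\aa}stad's set splitting test~\cite{Has01}, which also underlies~\cite{GS11}. We include a proof of this form in Appendix~\ref{s:app}.

\begin{theorem}\label{th:four}
For every $\delta>0$, it is NP-hard to distinguish whether a $4$-uniform system can be partitioned into two independent sets of measure $1/2$ or is $(4,\delta)$-dense.
\end{theorem}

\section{Degree Reduction}\label{s:red}

This section proves the following theorem, from which all our results follow.

\begin{theorem}\label{th:red}
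Let $k\ge3$ and $C\ge r\ge2$. Put $\ell=\max(r,\lceil k/2\rceil)$, and suppose that
\begin{equation}\label{eq:cond}
b:=C+\ell-r-1\ \le\ \tfrac56(k-1).
\end{equation}
For every sufficiently large $d$ there are $\delta>0$ and a randomized polynomial-time algorithm that turns an $r$-uniform system $(T,\pi,\nu)$ into a $k$-uniform hypergraph $H$ of maximum degree at most $d$, together with a labeling $\tau:V(H)\to T$, with the following properties.
\begin{itemize}
\item[(i)] If $J\subseteq T$ is independent, then $\tau^{-1}(J)$ is independent in $H$ and has size $\pi(J)\,|V(H)|$.
\item[(ii)] If the system is $(C,\delta)$-dense, then with probability at least $0.9$,
\[ \alpha(H)\le(60k)^{5C/(k-1)}\cdot\frac{|V(H)|}{d^{1/(k-1)}}. \]
\end{itemize}
\end{theorem}

Note that $b\ge1$, so \eqref{eq:cond} could not hold for graphs.

We need two ingredients. The first is the standard sampling argument, in a form that makes the dependence on all parameters explicit. Call a set $X$ with a labeling $\tau:X\to T$ \emph{balanced} if each label $t$ is carried by exactly $\pi(t)|X|$ elements.

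\begin{lemma}\label{l:sample}
Let $C\ge r\ge2$, let $j\ge r$ be an integer, let $0<\beta\le1/2$, and put
\[ D(j,\beta)=50\,j\,2^C\,\beta^{-(C+j-r-1)}\ln(e/\beta). \]
Let $X$ be balanced for an $r$-uniform system, with each label carried by at least $N_0=N_0(j,C,\beta)$ elements. In randomized polynomial time we can construct a family $F$ of $j$-element subsets of $X$ with the following properties.
\begin{itemize}
\item[(a)] Every member of $F$ contains $r$ elements whose labels form a forbidden tuple.
\item[(b)] Every element of $X$ lies in at most $D(j,\beta)$ members of $F$.
\item[(c)] If the system is $(C,\beta)$-dense, then with probability at least $1-2\beta$, every subset of $X$ of size at least $(\beta+\beta^2)|X|$ contains a member of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D=D(j,\beta)$. Let $p=\frac12(\beta/2)^C\beta^{j-r}$ and $N_0\ge j^2/p$. In particular $\beta|X|\ge1$.

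Generate a random tuple $(x_1,\dots,x_j)$ as follows. Draw $(t_1,\dots,t_r)$ from $\nu$, draw $t_{r+1},\dots,t_j$ independently from $\pi$, and choose each $x_a$ independently and uniformly among the elements with label $t_a$. Each $x_a$ is then uniform in $X$. Draw
\[ m=\big\lceil3\beta|X|\ln(e/\beta)/p\big\rceil \]
independent tuples. Call an element \emph{overloaded} if it appears in more than $D$ of them. Let $F$ consist of the underlying sets of those tuples that have distinct entries, none of which is overloaded. Properties (a) and (b) hold by construction.

To prove (c), fix $S\subseteq X$ with $|S|=\lceil\beta|X|\rceil\le2\beta|X|$. Let $g(t)$ be the fraction of the elements with label $t$ that lie in $S$. Then $\E_\pi g\ge\beta$, so a random tuple lies in $S^j$ with probability at least $(\beta/2)^C\beta^{j-r}=2p$. It has a repeated entry with probability at most $j^2/N_0\le p$. Hence the probability that no drawn tuple consists of $j$ distinct elements of $S$ is at most $e^{-pm}\le(e/\beta)^{-3\beta|X|}$. There are at most $(e/\beta)^{2\beta|X|}$ choices of $S$. So, except with probability $(\beta/e)^{\beta|X|}\le\beta$, each of them contains a drawn tuple with distinct entries.

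The number of tuples containing a given element is binomial, with mean at most
\[ jm/|X|\le4j\beta\ln(e/\beta)/p\le D/6. \]
By the Chernoff bound, the element is overloaded with probability at most $2^{-D}\le\beta^3$. By Markov's inequality, at most $\beta^2|X|$ elements are overloaded, except with probability $\beta$.

Suppose that neither exceptional event occurs. Then a set of size at least $(\beta+\beta^2)|X|$ has at least $\lceil\beta|X|\rceil$ elements that are not overloaded, and these contain a member of $F$.
\end{proof}

The second ingredient is a way to count leaves. Let $I$ be a set of leaves in a forest of complete binary trees. Call a node \emph{occupied} if its subtree contains a leaf in $I$, and \emph{branching} if it has two occupied children.

\begin{fact}\label{f:tree}
The size of $I$ equals the number of occupied roots plus the number of branching nodes.
\end{fact}

\begin{proof}
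An occupied internal node has two occupied children if it is branching, and one otherwise. So from each level to the next, the number of occupied nodes grows by the number of branching nodes on the upper level.
\end{proof}

We can now give the construction.

\begin{proof}[Proof of Theorem~\ref{th:red}]
Since $C\ge r$, condition \eqref{eq:cond} implies $\ell<k$. Thus $r\le\ell<k\le2\ell$. Put
\[ \Lambda=10^4\,k\,2^C(60k)^{2C+1}\qquad\text{and}\qquad s=(d/\Lambda)^{1/(k-1)}. \]
As $d$ is large, there is an integer $h\ge1$ for which $\beta:=2^h/s$ lies in $[\frac1{60k},\frac1{30k}]$. Let
\[ \beta_i=\beta^2\,2^{-9i/8}\quad(0\le i<h),\qquad\qquad\delta=\beta_{h-1}. \]
None of these numbers depends on the input system.

\medskip\noindent{\bf Vertices.}
Let $X_0$ be a balanced set of polynomial size, in which every label is repeated often enough for all the applications of Lemma~\ref{l:sample} below. Make each element of $X_0$ the root of a complete binary tree of depth $h$, and give every node the label of its root. The set $X_i$ of nodes at depth $i$ is balanced and has size $2^i|X_0|$. The vertices of $H$ are the leaves, so $V(H)=X_h$.

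\medskip\noindent{\bf Edges.}
To \emph{join} $k$ distinct nodes of the same depth means to add to $H$ all the $k$-sets that have exactly one leaf below each of these nodes. There are two kinds of edges.
\begin{enumerate}
\item Apply Lemma~\ref{l:sample} to $X_0$ with parameters $(k,\beta)$, obtaining a family $F_*$. Join the $k$ roots in each member of $F_*$.
\item For each $0\le i<h$, apply Lemma~\ref{l:sample} to $X_i$ with parameters $(\ell,\beta_i)$, obtaining a family $F_i$. The $\ell$ nodes in a member of $F_i$ have $2\ell$ children. For each member, fix $k$ of these children, including at least one child of each of the $\ell$ nodes, and join them.
\end{enumerate}

\medskip\noindent{\bf Completeness.}
Every edge comes from a member of one of the families, and has a leaf below each node of that member. By Lemma~\ref{l:sample}(a), it contains $r$ vertices whose labels form a forbidden tuple. So it is not contained in $\tau^{-1}(J)$ when $J$ is independent. As $X_h$ is balanced, this proves~(i).

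\medskip\noindent{\bf Degree.}
Joining $k$ nodes of depth at least $i$ adds at most $2^{(h-i)(k-1)}$ edges at each leaf below them. A leaf has one ancestor at each depth. So by Lemma~\ref{l:sample}(b), its degree is at most
\begin{equation}\label{eq:deg}
2^{h(k-1)}\Big(D(k,\beta)+\sum_{i<h}D(\ell,\beta_i)\,2^{-i(k-1)}\Big).
\end{equation}
By \eqref{eq:cond} we have $\frac98b-(k-1)\le-\frac{k-1}{16}\le-\frac18$. Also $\ln(e/\beta_i)\le(i+2)\ln(e/\beta)$. Therefore
\[ D(\ell,\beta_i)\,2^{-i(k-1)}\le50\,k\,2^C\beta^{-2b}\ln(e/\beta)\cdot(i+2)\,2^{-i/8}. \]
This is the geometric decay that we need: $\sum_{i\ge0}(i+2)2^{-i/8}<160$.

The exponent of $1/\beta$ here is $2b=2C+2(\ell-r)-2\le2C+k-1$. The exponent in $D(k,\beta)$ is $C+k-r-1$, which is also at most $2C+k-1$. Using $\ln(e/\beta)\le1/\beta$, we conclude that \eqref{eq:deg} is at most
\[ 10^4\,k\,2^C\beta^{-(2C+1)}\,(2^h/\beta)^{k-1}\ \le\ \Lambda s^{k-1}\ =\ d. \]

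\medskip\noindent{\bf Soundness.}
Suppose that the system is $(C,\delta)$-dense. The conclusion of Lemma~\ref{l:sample}(c) holds for all the families at once, except with probability $2\beta+2\sum_i\beta_i\le2\beta+4\beta^2<0.1$. Assume that it holds, and let $I$ be an independent set of $H$.

If $k$ nodes have been joined, they cannot all be occupied. So the occupied roots contain no member of $F_*$, and there are fewer than $(\beta+\beta^2)|X_0|$ of them.

Both children of a branching node are occupied. So the branching nodes at depth $i$ contain no member of $F_i$, and their number is less than
\[ 2\beta_i|X_i|=2\beta^2\,2^{-i/8}|X_0|. \]
Since $\sum_{i\ge0}2^{-i/8}<12.5$, Fact~\ref{f:tree} gives $|I|\le(\beta+26\beta^2)|X_0|$. Hence
\[ \frac{|I|}{|V(H)|}\le\Big(1+\frac1k\Big)\frac{\beta}{2^h}=\Big(1+\frac1k\Big)\frac1s\le\Big(\frac{e\Lambda}{d}\Big)^{1/(k-1)}. \]
Finally $e\Lambda\le(60k)^{3C+4}\le(60k)^{5C}$, which proves (ii).
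\end{proof}

\section{Hardness of Approximation}\label{s:hard}

We now apply Theorem~\ref{th:red} to the systems of Section~\ref{s:prel}. In each case $k$, $d$, $r$ and $C$ are fixed first. They determine $\delta$, and we then use the hard systems for this $\delta$.

\begin{proof}[Proof of Theorem~\ref{th:col}]
Use Theorem~\ref{th:four}, so that $r=C=4$. Then $b=\max(4,\lceil k/2\rceil)-1$, which satisfies \eqref{eq:cond} for all $k\ge5$. If the system is partitioned into two independent sets, their preimages give a $2$-coloring of $H$. If the system is dense, Theorem~\ref{th:red}(ii) is the stated bound on $\alpha(H)$, and every coloring needs at least $n/\alpha(H)$ colors.
\end{proof}

A $2$-colorable hypergraph has $\alpha(H)\ge n/2$, and the numbers $\gamma_k$ are bounded. So we have already proved that $c_k\ge c$ for $k\ge5$. To bring $c_k$ close to $1$, we need the independent set in the Yes case to cover almost all the vertices. A product construction does this.

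Given an $r$-uniform system, define its \emph{$m$-th power} on the set $T^m$, with measure $\pi^m$, as follows. Draw $m$ independent tuples $(t_{i,1},\dots,t_{i,r})\sim\nu$, and output the $r^m$ points
\[ (t_{1,\omega_1},\dots,t_{m,\omega_m}),\qquad\omega\in[r]^m. \]
Each of these has law $\pi^m$, so the power is an $r^m$-uniform system.

\begin{lemma}\label{l:power}
If a system has an independent set of measure $\mu$, then its $m$-th power has one of measure $1-(1-\mu)^m$. For every $\delta>0$ there is $\delta'=\delta'(\delta,C,m)>0$ such that the $m$-th power of a $(C,\delta')$-dense system is $(2C^m,\delta)$-dense.
\end{lemma}

\begin{proof}
Let $J$ be independent. Each of the $m$ drawn tuples has an entry outside $J$, so one of the $r^m$ points has all its coordinates outside $J$. Thus the points with at least one coordinate in $J$ form an independent set, and this set has the stated measure.

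Now let $g:T^m\to[0,1]$ have mean $\beta\ge\delta$. For $0\le i\le m$, put
\[ Q_i=\E\prod_{\omega\in[r]^i}g(t_{1,\omega_1},\dots,t_{i,\omega_i},t_{i+1},\dots,t_m), \]
where $t_{i+1},\dots,t_m$ are independent samples from $\pi$. Then $Q_0=\beta$, and we want a lower bound on $Q_m$.

Let $\phi(x)=(x/2)^C$. By density, every $G:T\to[0,1]$ satisfies $\E_\nu\prod_aG(t_a)\ge\phi(\E_\pi G)-\delta'$; when $\E_\pi G<\delta'$ the right side is negative. Apply this to the product in $Q_i$, viewed as a function of $t_{i+1}$ with the other variables fixed. As $\phi$ is convex, averaging gives $Q_{i+1}\ge\phi(Q_i)-\delta'$. Since $\phi$ is increasing and $1$-Lipschitz on $[0,1]$, iterating gives
\[ Q_m\ge\beta^{C^m}2^{-(C+C^2+\dots+C^m)}-m\delta'\ge4\,(\beta/2)^{2C^m}-m\delta', \]
where we used $C+\dots+C^m\le2C^m-2$. It suffices to take $\delta'=(\delta/2)^{2C^m}/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
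For $k\in\{3,4\}$ use Corollary~\ref{cor:graph}. Here $r=\ell=2$ and $C=8/3$, so $b=5/3$ and \eqref{eq:cond} holds. By Theorem~\ref{th:red}, it is hard to distinguish $\alpha(H)\ge n/11$ from $\alpha(H)=O(n/d^{1/(k-1)})$. Together with Theorem~\ref{th:col}, this gives $c_k\ge c$ for all $k\ge3$.

For large $k$, let $\eta=(\log k/k)^{1/3}$ and choose $m$ with $\eta\le2^{-m}<2\eta$. Use the $m$-th powers of the systems in Theorem~\ref{th:four}. By Lemma~\ref{l:power} we may take $r=4^m\le\eta^{-2}$ and $C=2r$. As $r=o(k)$, we have $b=r+\lceil k/2\rceil-1$, and \eqref{eq:cond} holds. In the Yes case $\alpha(H)\ge(1-2\eta)n$. In the No case, the factor in Theorem~\ref{th:red}(ii) is
\[ (60k)^{5C/(k-1)}=\exp\big(O(\eta^{-2}\log k/k)\big)=1+O(\eta). \]
So the gap between the two cases is at least $(1-O(\eta))\,d^{1/(k-1)}$.
\end{proof}

\section{Packing Programs}

We prove Corollary~\ref{cor:pack}. Given a $(B+1)$-uniform hypergraph $H$ of maximum degree $d$, let $A$ be its edge--vertex incidence matrix and let $w=\mathbf 1$. Every column of $A$ has at most $d$ ones. A vector $x\in\{0,1\}^n$ satisfies $Ax\le B\mathbf 1$ exactly when its support is independent in $H$. The corollary now follows from Theorem~\ref{th:main} with $k=B+1$.

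\appendix
\section{The Set Splitting Test}\label{s:app}

We prove Theorem~\ref{th:four}. The argument is not new. It follows~\cite{Has01,Hol02}, with noise applied to whole blocks as in~\cite{Sak14}.

A Label Cover instance consists of a biregular bipartite graph with sides $U$ and $W$, and a map $\sigma_{uw}:[L]\to[R]$ for each edge $uw$. A labeling $\lambda$ takes values in $[R]$ on $U$ and in $[L]$ on $W$. It satisfies the edge $uw$ if $\sigma_{uw}(\lambda(w))=\lambda(u)$.

\begin{theorem}[\cite{Raz98}; {\cite[Lemma 6.9]{Has01}}]
There is an absolute constant $c_0>0$ such that for every $\zeta>0$ there are $L$ and $R$ for which the following is NP-hard: distinguish Label Cover instances in which all edges can be satisfied from those in which at most a $\zeta$ fraction can be satisfied. Moreover, in these instances every $w\in W$ and nonempty $S\subseteq[L]$ satisfy
\begin{equation}\label{eq:smooth}
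\E_{u\sim w}\big[\,|\sigma_{uw}(S)|^{-1}\big]\le|S|^{-c_0}.
\end{equation}
\end{theorem}

\medskip\noindent{\bf The System.}
Fix a small rational $\e>0$. Let $\pi$ be uniform on $T=W\times\{\pm1\}^L$. To sample from $\nu$, pick a uniform $u\in U$ and two independent uniform neighbors $w,w'$, with maps $\sigma,\sigma'$. Generate $z,z'\in\{\pm1\}^L$ by tossing an independent fair coin for each $a\in[R]$.
\begin{itemize}
\item On heads, set $z=-1$ on the block $\sigma^{-1}(a)$. On the block $\sigma'^{-1}(a)$, set $z'=+1$ with probability $1-\e$, and otherwise choose $z'$ uniformly on that block.
\item On tails, do the same with the roles of $(z,\sigma)$ and $(z',\sigma')$ exchanged.
\end{itemize}
Choose $x,x'\in\{\pm1\}^L$ uniformly and independently, and output
\[ \big((w,x),\ (w,xz),\ (w',x'),\ (w',x'z')\big), \]
where the products are coordinatewise. Each of the four entries is uniform on $T$.

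\medskip\noindent{\bf Completeness.}
If $\lambda$ satisfies every edge, color $(w,x)$ by $x_{\lambda(w)}$. The labels $\lambda(w)$ and $\lambda(w')$ lie in the blocks of $a=\lambda(u)$, so $z_{\lambda(w)}=-1$ or $z'_{\lambda(w')}=-1$. Hence no forbidden tuple is monochromatic. Both color classes have measure $1/2$.

\medskip\noindent{\bf Soundness.}
Suppose that at most a $\zeta$ fraction of the edges can be satisfied. Let $g:T\to[0,1]$ have mean $\beta\ge\delta$, and write $g_w=g(w,\cdot)$. By Fourier expansion, with $\chi_S(z)=\prod_{i\in S}z_i$,
\begin{equation}\label{eq:four}
\E_\nu\prod_{a=1}^4g(t_a)=\E_{u,w,w'}\sum_{S,S'}\widehat g_w(S)^2\,\widehat g_{w'}(S')^2\ \E[\chi_S(z)\chi_{S'}(z')].
\end{equation}
Note that $\sum_S\widehat g_w(S)^2\le1$ for every $w$.

Let $\theta_{uw}(S)=\E[\chi_S(z)]$. This is a product with one factor for each $a\in\sigma(S)$. The factor is $-\e/2$ if $|S\cap\sigma^{-1}(a)|$ is odd, and $1-\e/2$ if it is even. So $\theta_{uw}(S)\ge-\e$ and $\theta_{uw}(\emptyset)=1$. If we replace the last expectation in \eqref{eq:four} by $\theta_{uw}(S)\theta_{uw'}(S')$, we obtain
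\[ \E_u\Big(\E_{w\sim u}\sum_S\widehat g_w(S)^2\theta_{uw}(S)\Big)^2\ \ge\ \max(0,\beta^2-\e)^2\ \ge\ \beta^4-2\e \]
by Jensen's inequality.

It remains to bound the error of this replacement. A term has no error if $\sigma(S)\cap\sigma'(S')=\emptyset$, since different blocks are independent. Also, each block of $z$ is uniform and independent of $z'$ with probability $\e/2$, and likewise for $z'$. So both the true expectation and its replacement have absolute value at most $(1-\e/2)^{\max(|\sigma(S)|,|\sigma'(S')|)}$.

Fix an integer $M$. By \eqref{eq:smooth} and the inequality $(1-\e/2)^t\le2/(\e t)$, the terms with $|S|>M$ or $|S'|>M$ contribute a total error of at most $8M^{-c_0}/\e$.

Let $P$ be the expected total weight $\widehat g_w(S)^2\widehat g_{w'}(S')^2$ of the terms with $|S|,|S'|\le M$ and $\sigma(S)\cap\sigma'(S')\ne\emptyset$. These contribute an error of at most $2P$. To bound $P$, label each $w$ by choosing a nonempty $S$ with probability $\widehat g_w(S)^2$ and then a uniform element of $S$; with the remaining probability use an arbitrary label. Label each $u$ by choosing a uniform neighbor $w'$, drawing a fresh label for $w'$ in the same way, and projecting it. In expectation this satisfies at least a $P/M^2$ fraction of the edges. So $P\le M^2\zeta$.

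Altogether, \eqref{eq:four} is at least
\[ \beta^4-2\e-8M^{-c_0}/\e-2M^2\zeta. \]
Choose $\e$, then $M$, and then $\zeta$ so that each of the three error terms is at most $\delta^4/4$. The result is at least $\beta^4/4\ge(\beta/2)^4$, so the system is $(4,\delta)$-dense. This proves Theorem~\ref{th:four}.

\end{document}
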